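# How close can a discrete ratchet and pawl come to Carnot efficiency?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Jarzynski–Mazonka model of Feynman's ratchet to teeth of arbitrary shape, with $N$ lattice sites per tooth. We solve the model exactly for deep teeth, and then optimize its efficiency over all shapes and loads. At any two unequal temperatures, the best heat engine and the best refrigerator approach Carnot efficiency with a deficit of order exactly $1/N$. For $N\ge40$, the best refrigerator has relative efficiency $1-(5-3^{2-N})/(2N)$ when it cools the pawl's reservoir. When it cools the other reservoir, the limiting temperature ratio is $(5-3^{2-N})/(2N)$. Near equilibrium we obtain the optimum in closed form for every $N$ and every ratio of attempt rates.

## Introduction

Feynman argued that a ratchet and pawl, with its two parts held at different temperatures, could run as a reversible engine [1]. Parrondo and Español [2] objected that a device which touches both reservoirs at once conducts heat even when stalled. Studies of Langevin models [3–5] supported the objection.

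Jarzynski and Mazonka [6] gave an exactly solvable version with six states: three wheel positions per tooth, and a pawl that is either engaged or disengaged. Let $y$ denote efficiency divided by Carnot efficiency. They found $y\le(17+12\sqrt2)^{-1}\approx0.0294$ near equilibrium. Away from equilibrium, a random search reached $0.0432$ for the engine and $0.0647$ for the refrigerator. They suggested that their model always stays well below the Carnot limit.

Later work showed that the heat leak need not be fatal. Lee and Park [7] argued that an inertial ratchet approaches Carnot efficiency when the barrier is high and the pawl is exponentially light compared with the vanes. Their argument combines Arrhenius estimates with a numerically fitted law for the leak. Shiraishi [8] identified the singular limits that autonomous engines need in order to reach Carnot efficiency. Makhnovskii *et al.* [9] used high barriers to block backflow in a flashing ratchet, an idea we borrow below. Potentials have been optimized for power in temperature ratchets [10], and general efficiency bounds are known in terms of current fluctuations [11] or a degree of coupling [12]. These results do not determine the best efficiency available to a ratchet and pawl of a given size.

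We address that question for the dynamics of Ref. [6], allowing any period and any tooth. The disengaged wheel always slips freely, so the leak is never removed by assumption. The attempt rates of wheel and pawl stay fixed.

Section I defines the model and derives a bound valid for every tooth. Section II solves the model for deep teeth. Section III finds the optimal refrigerator and the asymptotically optimal engine at arbitrary temperatures, Eqs. (14) and (15). Section IV finds the optimum near equilibrium, Eq. (21).

## I. Teeth of arbitrary shape

A particle, representing the wheel, hops on the integers. The pawl has two modes. At site $i$ the energy is $-if$ in mode 1 (disengaged) and $U_i-if$ in mode 2 (engaged). The tooth $U$ is any real sequence of period $N\ge3$. Since we may reflect the tooth, we take the load to pull to the right, $f>0$.

A hop in either direction has the Metropolis rate $\min(1,e^{-\Delta E/T_B})$. A change of mode has rate $\kappa\min(1,e^{-\Delta E/T_A})$. Up to units and the sign of the load, Ref. [6] is the case $N=3$, $U=(-\alpha,0,\alpha)$, $\kappa=2$. We write

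$$
a=f/T_B,\qquad \sigma=e^{-a},\qquad \gamma=1/T_B-1/T_A,
$$

and assume $T_A\ne T_B$ until Section IV.

Let $p_i$ and $q_i$ be the steady-state probabilities of modes 1 and 2, with $i$ taken modulo $N$. "Edge $i$" joins site $i$ to site $i+1$. The mode-1 current on this edge is

$$
j_i=p_i-\sigma p_{i+1}. \tag{1}
$$

If $k_i$ is the mode-2 current, then $J=j_i+k_i$ is independent of $i$. The net rate of changes from mode 2 to mode 1 at site $i$ is $j_i-j_{i-1}$. The drift, the power output, the heat drawn from $A$ and the heat given to $B$ are therefore

$$
v=NJ,\quad \dot W=-NfJ,\quad \dot Q_A=-\sum_iU_i(j_i-j_{i-1}),\quad \dot Q_B=\dot Q_A-\dot W. \tag{2}
$$

The entropy production rate is $\dot S=NaJ+\gamma\dot Q_A$. For $J\ne0$ we measure losses by

$$
\varepsilon=\frac{T_B\dot S}{|\dot W|}=\frac{\dot S}{Na|J|}.
$$

Let $T_<$ and $T_>$ be the lower and higher temperatures. The energy and entropy balances give

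$$
y_{\rm eng}=\Bigl(1+\frac{T_<}{T_B}\,\varepsilon\Bigr)^{-1}\quad(J<0),\qquad
y_{\rm ref}=1-\frac{T_>}{T_B}\,\varepsilon\quad(J>0). \tag{3}
$$

A state with $J>0$ refrigerates precisely when the second expression is positive. Our task is thus to minimize $\varepsilon$.

We use the network formula for entropy production [13]. Each pair of opposite probability fluxes $x,x'$ contributes

$$
\Phi(x,x')=(x-x')\ln(x/x')
$$

to $\dot S$. This function is convex and homogeneous of degree one, hence subadditive. It does not increase when the same positive amount is added to both arguments. It also obeys the standard inequalities

$$
\Phi(x,x')\ge4(\sqrt x-\sqrt{x'})^2\ge\frac{2(x-x')^2}{x+x'}\ge\frac{(x-x')^2}{\max(x,x')}. \tag{4}
$$

Let $\dot S_1$ and $\dot S_2$ be the contributions of hops in the two modes, and put $P=\sum_ip_i$. Summed over the mode-1 edges, the larger of the two fluxes totals at least $P$, and the smaller totals at most $\sigma P$. The two totals differ by $\sum_i|j_i|$. Subadditivity therefore gives

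$$
\dot S_1=\sum_i\Phi(p_i,\sigma p_{i+1})\ge a\sum_i|j_i|. \tag{5}
$$

Let $b_i$ be the logarithm of the ratio of rightward to leftward flux on edge $i$ in mode 2. Local detailed balance gives

$$
\sum_ib_i=Na,\qquad \dot S_2=\sum_i|b_i||k_i|. \tag{6}
$$

If $e$ is an edge with the smallest $|k_e|$, then $\dot S\ge a|j_e|+Na|k_e|\ge a|J|$. Hence

$$
\varepsilon\ge1/N \tag{7}
$$

for every tooth, load, temperature pair and $\kappa$. In particular, the six-state model obeys $y_{\rm ref}\le2/3$ and $y_{\rm eng}\le[1+T_</(3T_B)]^{-1}$. This proves a gap to Carnot efficiency for that model at any fixed temperatures.

For sharper results we must include the mode changes. Given any positive sequence $p$, define $j_i$ by Eq. (1) and set

$$
s_i=p_i+\frac{j_i-j_{i-1}}{\kappa},\qquad
\mathcal S[p]=\sum_i\bigl[\Phi(p_i,\sigma p_{i+1})+\kappa\,\Phi(s_i,p_i)\bigr]. \tag{8}
$$

We call $p$ *admissible* if all $s_i>0$.

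In a steady state, the flux from mode 1 to mode 2 at site $i$ is at most $\kappa p_i$. Adding one nonnegative amount to this flux and to its reverse turns them into $\kappa p_i$ and $\kappa s_i$. Every steady state is therefore admissible, and

$$
\dot S\ge\mathcal S[p]+\dot S_2. \tag{9}
$$

We will also use two identities, which follow from Eq. (1) for any $N$-periodic $p$:

$$
(1-\sigma)P=\sum_ij_i,\qquad (1-\sigma^N)p_i=\sum_{n=0}^{N-1}\sigma^nj_{i+n}. \tag{10}
$$

## II. Exact solution for deep teeth

Set $U_i=u_i-D$ for $1\le i\le N-1$, where the profile $u$ is arbitrary. First let $U_0\to+\infty$, and then let $D\to\infty$. We call site 0 the *stop*.

In the first limit, all fluxes through the engaged state at site 0 vanish exponentially, so they drop out of Eq. (2). What remains is an irreducible chain with $k_{-1}=k_0=0$.

For large $D$, the pawl engages at rate $\kappa$ at every site $i\ne0$, and $s_i=q_ie^{U_i/T_A}$ there. At the stop, $s_0=p_0$. The mode-1 balance equations are

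$$
(1+\sigma+\kappa)p_i-p_{i-1}-\sigma p_{i+1}=\kappa s_i.
$$

Let $z_-<1<z_+$ be the roots of $\sigma z^2-(1+\sigma+\kappa)z+1=0$. Substitution shows that the periodic Green function is

$$
g(n)=\frac{\kappa}{\sigma(z_+-z_-)}\left[\frac{z_-^n}{1-z_-^N}+\frac{z_+^n}{z_+^N-1}\right],\qquad 0\le n\le N. \tag{11}
$$

It is positive and sums to one over a period. The unique solution is

$$
p_i=\sum_{l=1}^{N-1}\left[g(i-l)+\frac{g(i)g(-l)}{1-g(0)}\right]s_l, \tag{12}
$$

where the second term enforces $s_0=p_0$.

It remains to find the $s_l$. Put $\delta=e^{-D/T_A}$. Then $s$ and $p$ are $O(\delta)$, and so are the currents $k_i=j_0-j_i$. The hopping rates within a tooth do not depend on $D$. Hence $q$ tends to the Boltzmann distribution at $T_B$ on sites $1,\dots,N-1$, and $\dot S_2=O(\delta^2)$. This gives

$$
s_l=\delta\,\frac{e^{al-\gamma u_l}}{\sum_{m=1}^{N-1}e^{am-u_m/T_B}}+O(\delta^2). \tag{13}
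$$

Equations (11)–(13) solve the model to leading order in $\delta$, for any period, profile, load and temperatures. The observables are

$$
v=N(p_0-\sigma p_1),\qquad \dot Q_A=\kappa\sum_{l=1}^{N-1}u_l(p_l-s_l),\qquad \dot S=\mathcal S[p]+O(\delta^2).
$$

The solution can also be run backwards. Since $\gamma\ne0$, the profile $u_l=(al-\ln s_l)/\gamma$ produces any prescribed positive $s_1,\dots,s_{N-1}$, up to a common factor. We obtain the following rule.

**Realization rule.** *For every admissible $N$-periodic $p$ with $j_{-1}=j_0\ne0$, there are finite teeth for which $J$ has the sign of $j_0$ and $\varepsilon$ is arbitrarily close to $\mathcal S[p]/(Na|j_0|)$.*

## III. The optimal refrigerator and heat engine

In this section $\kappa=2$, as in Ref. [6]. At fixed temperatures, let $\varepsilon_N^{\rm ref}$ and $\varepsilon_N^{\rm eng}$ be the infima of $\varepsilon$ over all teeth and loads with $J>0$ and $J<0$, respectively. We will prove that

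$$
\boxed{\ \varepsilon_N^{\rm ref}=\frac{\lambda_N}{N}\quad(N\ge40),\qquad \lambda_N=\frac{5-3^{2-N}}2\ } \tag{14}
$$

and that

$$
\boxed{\ \lim_{N\to\infty}N\varepsilon_N^{\rm eng}=c_*,\qquad 16<c_*<26.\ } \tag{15}
$$

The constant $c_*$ does not depend on the temperatures. It is given by

$$
c_*=\inf\ \mathcal S[p]/a, \tag{16}
$$

where the infimum runs over $a>0$ and over summable admissible sequences on all of $\mathbb Z$ with $j_{-1}=j_0=-1$.

### A. An efficient ratchet must have a stop

We first show that low dissipation forces any tooth to contain an effective stop. Rescale the probabilities so that $|J|=1$. Suppose that $\dot S\le Ka$, where $K\ge1$ and $N>K^2$. Let $e$ be an edge with the largest $|b_e|$, and put $b=|b_e|$ and $h=|k_e|$. We claim that

$$
b\ge\frac{Na}{K},\qquad h\le\frac{K^2}{N},\qquad a\ge\frac1{K^2}\Bigl(1-\frac{K^2}{N}\Bigr)^2-\frac1N. \tag{17}
$$

We also claim that one endpoint of $e$, which we relabel as site 0, satisfies

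$$
|j_{-1}-J|,\ |j_0-J|\le3(1+1/b)\,h. \tag{18}
$$

Since $|j_i|+|k_i|\ge1$, Eqs. (5) and (6) give

$$
Na\le\sum_i|b_i|\bigl(|k_i|+|j_i|\bigr)\le\dot S_2+\frac ba\dot S_1\le K\max(a,b).
$$

Because $N>K$, this proves the first inequality in Eq. (17). The second follows from $bh\le\dot S_2\le Ka$.

For the third, use $(1-e^{-x})^{-1}\le1+1/x$. Equations (5) and (10) then give $\max_ip_i\le K[1+1/(Na)]$. By Eq. (4),

$$
\Bigl(1-\frac{K^2}N\Bigr)^2\le j_e^2\le\dot S_1\max_ip_i\le K^2\Bigl(a+\frac1N\Bigr).
$$

To prove Eq. (18), note that one of the two mode-2 hopping rates across $e$ equals one. Call its starting site 0. Then $q_0$ is one of the two fluxes across $e$, so

$$
q_0\le\frac{h}{1-e^{-b}}\le(1+1/b)\,h.
$$

The net current out of this state along either edge is at most $q_0$. The net current into it along either edge is at most the outflow through its other two transitions, which is at most $(1+\kappa)q_0=3q_0$. Thus $|k_{-1}|,|k_0|\le3q_0$, which gives Eq. (18).

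### B. The refrigerator

We first construct good refrigerators. In Section II take $s_{N-1}=1$ and $s_1=\dots=s_{N-2}=t>0$. As $a\to\infty$, $p$ tends to the unique, positive solution of

$$
p_0=p_{-1},\qquad 3p_i=p_{i-1}+2s_i\quad(1\le i\le N-1).
$$

Also $\mathcal S[p]=a\sum_ij_i+O(1)$ and $j_i\to p_i$, so $\mathcal S[p]/(aj_0)\to P/p_0$.

Now let $t\to0$. Then $p_i\to3^{-i}p_0$ for $i\le N-2$, while $p_{N-1}=p_0$. Hence

$$
P/p_0\to2+\sum_{i=1}^{N-2}3^{-i}=\lambda_N.
$$

The realization rule gives $\varepsilon_N^{\rm ref}\le\lambda_N/N$ for every $N\ge3$.

The converse uses an inequality proved in the Appendix. For admissible $N$-periodic $p$,

$$
\mathcal S[p]\ge\lambda_Na\min(j_{-1},j_0)\qquad\text{if }j_{-1},j_0>0\text{ and }\sigma^{N-2}\le\tfrac1{21}. \tag{19}
$$

Let $N\ge40$, and suppose that some steady state, rescaled to $J=1$, has $\dot S<\lambda_Na$. Apply Eq. (17) with $K=5/2$. The resulting lower bound on $Na$ increases with $N$ and exceeds $3.55$ at $N=40$. Therefore

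$$
(N-2)a>3.37>\ln21,\qquad b>1,\qquad b\ge16a,\qquad h\le5/32.
$$

Equation (18) gives $j_{-1},j_0\ge1-6h>0$. Equations (9) and (19) then yield

$$
\dot S\ge\lambda_Na(1-6h)+16ah\ge\lambda_Na,
$$

because $6\lambda_N<15$. This contradiction proves Eq. (14).

By Eq. (3), for $N\ge40$ the best relative efficiency for cooling the pawl's reservoir is

$$
\sup y_{\rm ref}=1-\frac{5-3^{2-N}}{2N}\qquad(T_A<T_B),
$$

however large the temperature ratio. The wheel's reservoir behaves differently. For $T_B<T_A$, some tooth and load can cool it **if and only if** $T_B/T_A>\lambda_N/N$. In that case $\sup y_{\rm ref}=1-\lambda_NT_A/(NT_B)$.

Even at $N=3$ the construction approaches $y_{\rm ref}=2/9$ for $T_A<T_B$. This is more than three times the best value found for the tooth of Ref. [6].

### C. The heat engine

Let $p$ be a sequence allowed in Eq. (16), with $\mathcal S[p]$ finite. Wrap it around a ring by setting $\tilde p_i=\sum_np_{i+nN}$. The $s_i$ depend linearly on $p$ and wrap in the same way. Thus $\tilde p$ is admissible, and subadditivity gives $\mathcal S[\tilde p]\le\mathcal S[p]$.

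Replace $\tilde p_0$ by $(\tilde p_{-1}+\sigma\tilde p_1)/(1+\sigma)$, which restores $j_{-1}=j_0$. As $N\to\infty$, this correction tends to zero and $j_0\to-1$. It affects only five terms of $\mathcal S$, whose arguments have positive limits. For large $N$ it therefore preserves admissibility and changes $\mathcal S$ by $o(1)$. The realization rule gives

$$
\limsup_{N\to\infty} N\varepsilon_N^{\rm eng}\le c_*.
$$

The Appendix shows that $16<c_*<26$.

For the converse, choose steady states with $J=-1$ and $\dot S/a\le N\varepsilon_N^{\rm eng}+1/N$, along a sequence of $N$ realizing the lower limit. For large $N$, Section III A applies with $K=27$. It shows that $a$ stays bounded away from zero and that $j_{-1},j_0\to-1$.

Equations (5) and (10) give $P\le K/(1-\sigma)$, so $P$ stays bounded. Moreover,

$$
|j_0|\le\sigma p_1\le\frac{K\sigma}{1-\sigma},
$$

so $a$ also stays bounded above.

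Pass to a subsequence along which $a$ and every $p_i$, $i\in\mathbb Z$, converge. The limit sequence is summable and has $j_{-1}=j_0=-1$. Extend $\Phi$ lower semicontinuously, with $\Phi(0,0)=0$ and $\Phi=\infty$ when exactly one argument vanishes. Equation (9) and Fatou's lemma give

$$
\mathcal S[p]/a\le\liminf_{N\to\infty} N\varepsilon_N^{\rm eng}.
$$

Since $p$ is not identically zero, finiteness of $\mathcal S[p]$ forces all $p_i$, and then all $s_i$, to be positive. The limit is therefore allowed in Eq. (16), which proves Eq. (15). By Eq. (3),

$$
\sup y_{\rm eng}=1-\frac{T_<}{T_B}\,\frac{c_*+o(1)}{N},
$$

whichever reservoir is hotter.

## IV. Linear response

We now allow any $\kappa>0$ and expand about equilibrium at inverse temperature $\beta$. Let $M$ be the Onsager matrix relating $(NJ,\dot Q_A)$ to $(a,\gamma)$. For both engine and refrigerator, the best relative efficiency is [6,14]

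$$
y^{\max}=\frac{1-\sqrt{1-r}}{1+\sqrt{1-r}},\qquad r=\frac{M_{12}^2}{M_{11}M_{22}}. \tag{20}
$$

We set $r=0$ if $M_{22}=0$. Define $\theta>0$ by $\cosh\theta=1+\kappa/2$. We will show that, for every $N\ge3$,

$$
\boxed{\ \sup_Ur=1-\frac1{NG},\qquad G=\frac12\left[1-\frac{\sinh[(N-2)\theta/2]}{\sinh(N\theta/2)}\right].\ } \tag{21}
$$

Write $p_i=(1+\phi_i)/Z$ and $q_i=e^{-U_i/T_B}(1+\psi_i)/Z$, where $Z$ is the equilibrium partition function. To first order, each current equals its equilibrium flux times the logarithm of its flux ratio. In units of $1/Z$, the equilibrium flux is 1 on mode-1 edges. On mode-2 edges and for mode changes it is, respectively,

$$
c_i=e^{-\beta\max(U_i,U_{i+1})},\qquad \kappa_i=\kappa\min(1,e^{-\beta U_i}).
$$

As for a resistor network, the linearized balance equations are the conditions for the minimum in

$$
H(a,\gamma)=\min_{\phi,\psi}\sum_i\Bigl[(a+\phi_i-\phi_{i+1})^2+c_i(a+\psi_i-\psi_{i+1})^2+\kappa_i(\phi_i-\psi_i+\gamma U_i)^2\Bigr]. \tag{22}
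$$

To second order, $\dot S=H/Z$. Since $H$ is a quadratic form in $(a,\gamma)$, we may fix $a=1/N$ and write

$$
1-r=\frac{\min_\gamma H(1/N,\gamma)}{H(1/N,0)}. \tag{23}
$$

**Upper bound on $r$.** Put $C=(\sum_i1/c_i)^{-1}$. Dropping the last term of Eq. (22) and applying Cauchy–Schwarz to the other two shows that the numerator of Eq. (23) is at least $1/N+C$.

For the denominator, choose $\psi$ so that

$$
1/N+\psi_i-\psi_{i+1}=w_i:=C/c_i.
$$

This is possible because $\sum_iw_i=1$. With $\chi=\phi-\psi$ and $\kappa_i\le\kappa$, we find $H(1/N,0)\le C+F(w)$, where

$$
F(w)=\min_\chi\sum_i\bigl[(w_i+\chi_i-\chi_{i+1})^2+\kappa\chi_i^2\bigr]=\sum_{i,l}w_iw_l\,g(i-l). \tag{24}
$$

To obtain the last equality, minimize each Fourier mode $\omega$ separately. This gives the multiplier $\kappa/(\kappa+2-2\cos\omega)$, which is the transform of Eq. (11) at $\sigma=1$:

$$
g(n)=\tanh(\theta/2)\,\frac{\cosh[(N/2-n)\theta]}{\sinh(N\theta/2)}.
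$$

The two edges beside a highest site of the tooth both have the smallest $c_i$. The largest $w_i$ therefore occurs at least twice, so $\sum_iw_i^2\le\max_iw_i\le1/2$. Since $g(n)\le g(1)<g(0)$ for $1\le n\le N-1$,

$$
F(w)\le g(1)+[g(0)-g(1)]\sum_iw_i^2\le\frac{g(0)+g(1)}2=G.
$$

Equation (24) also gives $F\ge1/N$, so $G\ge1/N$. Consequently

$$
1-r\ge\frac{1/N+C}{G+C}\ge\frac1{NG}.
$$

**Sharpness.** Take a straight sawtooth with a stop: $U_i=\alpha i-D$ for $1\le i\le N-1$, with $\alpha>0$. Let $U_0\to\infty$ and then $D\to\infty$.

In the numerator choose $\gamma=1/(N\alpha)$, $\phi=0$, $\psi_0=0$, and $\psi_i=\gamma U_i$ for $i\ne0$. The mode-1 terms sum to $1/N$. The three terms involving $\psi_0$ vanish as $U_0\to\infty$, and all the others are zero. The numerator thus tends to $1/N$.

In the denominator, discard the three terms involving $\psi_0$. As $D\to\infty$ the remaining $c_i$ diverge, which forces $\psi_{i+1}-\psi_i=1/N$ inside the tooth. The limiting problem is Eq. (24) with $w_{-1}=w_0=1/2$, all other $w_i$ zero, and the term $\kappa\chi_0^2$ omitted.

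For this $w$, the unique minimizer of Eq. (24) satisfies $\chi_{-i}=-\chi_i$ by symmetry, so $\chi_0=0$. The omitted term and its gradient vanish there, and the minimum is still $F(w)=G$. The lower limit of the denominator is therefore at least $G$. This proves Eq. (21).

For $\kappa=2$, the values $N=3$ and $N=4$ give $\sup r=1/6$ and $1/3$. The tooth of Ref. [6] approaches $r=1/9$. As $N\to\infty$ we have $1/G\to1+\sqrt3$, and

$$
1-\sup_Uy^{\max}\sim2\sqrt{\frac{1+\sqrt3}{N}}.
$$

The optimal deficit is thus of order $N^{-1/2}$ in linear response, compared with $N^{-1}$ at finite load.

Finally, suppose that engaging the pawl never raises the energy, so that all $U_i\le0$, as in Feynman's own design. Then $c_i\ge1$, and the choice $\chi=0$ gives $F\le\sum_ic_iw_i^2=C$. Equation (23) now yields $r<1/2$, and hence $y^{\max}<3-2\sqrt2$ for every $N$ and $\kappa$. Near equilibrium, Carnot efficiency can be approached only if part of the tooth rises above the disengaged level.

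## V. Summary

We have solved the discrete ratchet and pawl for deep teeth of arbitrary shape, and compared these teeth with all others. They give the exact optimal refrigerator for $N\ge40$, the asymptotically optimal heat engine, and the exact near-equilibrium optimum for every $N$. At fixed temperatures, a ratchet with finitely many sites stays strictly below Carnot efficiency. The optimal gap closes as $1/N$.

Two points remain open. For $N<40$ we have shown only that $1\le N\varepsilon_N^{\rm ref}\le\lambda_N$. The constant $c_*$ is characterized and bounded, but not evaluated in closed form. Our constructions approach the optima at vanishing power, and the model contains no inertial heat leak of the kind discussed in Refs. [2,5].

## Appendix

Throughout, $\kappa=2$.

### Proof of Eq. (19)

Rescale $p$ so that $\min(j_{-1},j_0)=1$. Equation (5) holds for any positive periodic sequence, so we may assume $\sum_i|j_i|<5/2$. Put

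$$
\tau=\sum_{i=1}^{N-2}|j_i|,\qquad x=\tfrac12-\tau>0,\qquad R=2\Phi(s_1,p_1).
$$

Then

$$
\mathcal S[p]\ge a(2+\tau)+R. \tag{A1}
$$

Equation (10) gives $p_i\le21/8$. Hence

$$
p_1=\sum_{n=1}^{N-2}\sigma^{n-1}j_n+\sigma^{N-2}p_{N-1}\le\tau+\tfrac18.
$$

Let $\rho=j_0-j_1$, so that $\rho\ge\frac12+x$ and $R=\Phi(2p_1-\rho,2p_1)$. The two arguments are positive, and their sum is at most $2-5x$. Equation (4) gives

$$
R\ge\frac{2(\frac12+x)^2}{2-5x}\ge\max\bigl(\tfrac14,\,4x\bigr). \tag{A2}
$$

The bound $4x$ is equivalent to $22x^2-6x+\frac12\ge0$, which holds because the discriminant is negative.

If $a\le4$, then $R\ge ax$. Equation (A1) gives $\mathcal S[p]\ge5a/2>\lambda_Na$.

If $a>4$, we use $s_i>0$ in the form

$$
j_i>\tfrac13j_{i-1}-\tfrac23\sigma p_{i+1}.
$$

Iterate this from $j_0\ge1$ and sum over $1\le i\le N-2$. Each $p_{i+1}$ is subtracted with total coefficient at most $\sigma$, so $\tau\ge\lambda_N-2-\sigma P$. By Eq. (10),

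$$
a\sigma P\le\frac{5a}{2(e^a-1)}\le\frac{10}{e^4-1}<\frac14.
$$

Equations (A1) and (A2) again give $\mathcal S[p]\ge\lambda_Na$.

### Lower bound on $c_*$

Let $p$ be allowed in Eq. (16). We have

$$
(\sqrt{p_i}-\sqrt{\sigma p_{i+1}})^2=(1-\sigma)(p_i-p_{i+1})+(\sqrt{\sigma p_i}-\sqrt{p_{i+1}})^2.
$$

By Eq. (4), the edges $i\ge1$ therefore contribute at least $4(1-\sigma)p_1$.

Write $p_{-1}=(1+\sigma)z$. The constraints give $\sigma^2p_1=(1+\sigma)(1+z)$. Edges $-1$ and $0$ together contribute $\ln(1+1/z)\ge1/(z+\frac12)$. With $E=4(e^{2a}-1)\ge8ae^a$, two uses of the arithmetic–geometric mean inequality yield

$$
\mathcal S[p]\ge E(1+z)+\frac1{z+\frac12}\ge2\sqrt E+\frac E2\ge3\Bigl(\frac{E^2}2\Bigr)^{1/3}.
$$

Thus $\mathcal S[p]/a\ge3(32e^{2a}/a)^{1/3}\ge12e^{1/3}>16$.

### Upper bound on $c_*$

Take $\sigma=3/4$ and, for $n\ge0$,

$$
p_{-1-n}=\tfrac78\,2^{-n},\qquad p_0=\tfrac52,\qquad p_{1+n}=\tfrac{14}3\bigl(\tfrac34\bigr)^n.
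$$

Then $j_{-1}=j_0=-1$. The ratio $s_i/p_i$ equals $\frac78$, $\frac{31}{56}$, $1$, $\frac{297}{224}$ and $\frac{89}{96}$ for $i\le-2$, $i=-1$, $i=0$, $i=1$ and $i\ge2$, respectively. So $p$ is admissible. Summing the geometric series gives

$$
\begin{aligned}
\mathcal S[p]={}&\tfrac7{16}\ln\tfrac32+\ln3+\tfrac{49}6\ln\tfrac{16}9\\
&+\tfrac7{32}\ln\tfrac87+\tfrac{25}{32}\ln\tfrac{56}{31}+\tfrac{73}{24}\ln\tfrac{297}{224}+\tfrac{49}{24}\ln\tfrac{96}{89}.
\end{aligned}
$$

This is less than $7.4790$, while $26\ln\frac43>7.4797$. Hence $c_*<26$.
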